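# Exact Ferromagnetic Phase Boundary of the Narrow-Band 1D Anderson Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously where the one-dimensional Anderson lattice is ferromagnetic between quarter- and half-filling when the conduction band is narrow. The hopping $t$ must be small, but the bound on it does not depend on the chain length. We give a critical filling $n_c$ in closed implicit form, for all $U>0$, $V$ and $\varepsilon_f$. For $n>n_c$ the spontaneous magnetization per site is exactly $(2-n)/2$. For $n<n_c$ it tends to zero with $t$. A second sharp criterion decides whether the open chain has total spin exactly $(2N-N_{el})/2$. The two criteria differ because the exchange near the ends can remain antiferromagnetic.

## I. Introduction

The magnetism of heavy fermion compounds comes from correlated $f$-orbitals hybridized with a conduction band. The Anderson lattice is the simplest model of this situation. Its ground state is hard to determine, because several weak exchange processes compete.

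Approximate treatments disagree. The Gutzwiller method strongly favors ferromagnetism [1]. A slave boson calculation for the chain gives antiferromagnetism near quarter-filling, followed by a ferromagnetic region [2]. Guerrero and Noack [3] found this sequence by density matrix renormalization on 8 and 16 sites. They called a state *completely* ferromagnetic if its spin is $(2N-N_{el})/2$, and they also observed incomplete states. They later reached 32 sites and found evidence of phase separation at small doping [4].

Exact results cover special cases, such as half-filling [5] and a single electron added to the quarter-filled chain (see [6]). The closest work at a finite density of carriers is perturbative. Sigrist, Tsunetsugu, Ueda and Rice [7] showed that the leading spin interaction of the strongly coupled Kondo chain is ferromagnetic. Batista, Bonča and Gubernatis [8] did the same for the $U=\infty$ Anderson chain between half- and three-quarter filling.

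Those arguments take $t\to0$ at fixed $N$. They do not control long chains, where the neglected terms are extensive and the spin gap closes. They also rest on a Perron–Frobenius sign condition. Below half-filling, antiferromagnetic superexchange violates that condition.

Here we locate the boundary of the ferromagnetic phase with estimates that are uniform in $N$. To our knowledge, this is the first proof of ferromagnetism in the Anderson chain at a positive density of carriers in the thermodynamic limit. The picture of a spin chain carried by spinless fermions is due to Ogata and Shiba [9] and was used in [7,8]. We prove that it predicts the phase boundary correctly.

Section II defines the model and computes the exchange couplings. Section III states and proves the theorem, and then applies it to the symmetric and $U=\infty$ cases. Section IV gives our conclusions.

## II. The Periodic Anderson Hamiltonian

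We study the open chain

$$H=-t\sum_{x=1}^{N-1}\sum_\sigma(c^\dagger_{x\sigma}c_{x+1\sigma}+{\rm h.c.})+\sum_{x=1}^N\Big[\varepsilon_fn^f_x+Un^f_{x\uparrow}n^f_{x\downarrow}+V\sum_\sigma(c^\dagger_{x\sigma}f_{x\sigma}+{\rm h.c.})\Big],\tag{1}$$

with $t,V>0$, $\varepsilon_f$ real and $0<U\le\infty$. The filling $n=N_{el}/N$ equals 1 at quarter-filling and 2 at half-filling. Ground states are always taken at fixed $N_{el}$.

**One site.** Let $E_m$ be the lowest energy of a site with $m$ electrons, and put $\Omega=(\varepsilon_f^2+4V^2)^{1/2}$. Then $E_1=(\varepsilon_f-\Omega)/2$ belongs to the doublet

$$|\sigma\rangle=(uf^\dagger_\sigma-vc^\dagger_\sigma)|0\rangle,\qquad u^2,v^2=\tfrac12(1\mp\varepsilon_f/\Omega),\qquad u,v>0 .$$

Two electrons form a triplet of energy $\varepsilon_f$, or singlets governed by

$$\begin{pmatrix}0&\sqrt2V&0\\ \sqrt2V&\varepsilon_f&\sqrt2V\\0&\sqrt2V&2\varepsilon_f+U\end{pmatrix}.\tag{2}$$

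For $U=\infty$ the last row and column are omitted. The lowest eigenvalue is $E_2<\varepsilon_f$. We call its eigenvector $|s\rangle$.

The sequence $E_m$ is strictly convex. Since $U>0$, we have $E_0+E_2>2E_1$, and a particle–hole transformation gives $E_2+E_4>2E_3$. For the remaining inequality, write

$$E_3=\varepsilon_fv'^2+(2\varepsilon_f+U)u'^2-2Vu'v',\qquad u'^2+v'^2=1,\quad u',v'\ge0 .$$

The trial vector $(-v,\sqrt{u^2+v'^2},-u')/\sqrt2$ in (2) gives $2E_2<E_1+E_3$.

We subtract $E_1+(E_2-E_1)(m-1)$ from the site Hamiltonian and call the result $h_x$. By convexity, $h_x\ge0$, its kernel is spanned by $|\uparrow\rangle,|\downarrow\rangle,|s\rangle$, and it has a gap $\Delta>0$. From now on $H=H_0+tT$ with $H_0=\sum h_x$. Let $P_x$ project on the kernel, and put $q_x=1-P_x$, $P_I=\prod_{x\in I}P_x$ and $P=P_{[1,N]}$.

**Charge and spin.** A state in the range of $P$ contains $M=2N-N_{el}$ doublets. Using the fermion operators $(-1)^x|\sigma\rangle\langle s|$ in increasing order of $x$, we describe it by positions $x_1<\dots<x_M$ and by $M$ spins.

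The positions are those of spinless fermions $a_x$. Their occupation numbers are $\nu_x$, and $\mathcal N_{<x}$ counts the fermions left of $x$. Let $Q_j=\frac14-\mathbf S_j\cdot\mathbf S_{j+1}$ be the singlet projector of spins $j$ and $j+1$.

We have $Pc_\sigma P=\pm z|{-\sigma}\rangle\langle s|$ with $z=\langle\downarrow|c_\uparrow|s\rangle$. This number is nonzero because the components of $|s\rangle$ alternate in sign. Thus

$$PTP=z^2K,\qquad K=-\sum_x(a^\dagger_xa_{x+1}+{\rm h.c.}).$$

By spin rotation symmetry, a second-order process can depend on the spins only if it involves two doublets. There are two such processes.

*Superexchange.* An electron hops between adjacent doublets and returns. A triplet pair gains $2u^2v^2/\Omega$. For a singlet pair, use the bonding and antibonding orbitals. In that basis (2) minus $2E_1$ becomes

$$A={\rm diag}(0,\Omega,2\Omega)+U\mathbf s_f\mathbf s_f^T,\qquad \mathbf s_f=(u^2,\sqrt2uv,v^2).$$

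The singlet pair gains $2v^2\,\mathbf s_c^TA^{-1}\mathbf s_c$, where $\mathbf s_c=(-\sqrt2v,u,0)$. Solving the linear system gives the difference of the two gains:

$$J_A=4\frac{v^4}{u^4}\Big[\frac1U+\frac{(1+u^2)^2}{2\Omega}\Big]>0 .\tag{3}$$

*Hopping across a doublet.* The three-site term is $-\sum_{\sigma\tau}c^\dagger_{x-1\sigma}c_{x+1\tau}\Gamma_{\sigma\tau}+{\rm h.c.}$, with

$$\Gamma_{\sigma\tau}=c_{x\sigma}h_x^{-1}q_xc^\dagger_{x\tau}-c^\dagger_{x\tau}h_x^{-1}q_xc_{x\sigma}.$$

On a doublet, symmetry forces $\Gamma_{\sigma\tau}=\alpha\delta_{\sigma\tau}+\beta|\tau\rangle\langle\sigma|$. The term translates an adjacent pair of doublets by one site. It acts on their spins as $-z^2[\alpha(1-2Q_j)-2\beta Q_j]$. Since $\alpha+\beta=\langle\uparrow|\Gamma_{\uparrow\uparrow}|\uparrow\rangle$, the relevant coefficient $J_F=4z^2(\alpha+\beta)$ is

$$J_F=4z^2\Big[\frac{u^2}{\varepsilon_f-E_2}-\frac{v^2}{E_2-2E_1}\Big]=\frac{4z^2\,(E_2-E_1-\varepsilon_f)}{(\varepsilon_f-E_2)(E_2-2E_1)}.\tag{4}$$

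So $J_F>0$ exactly when the $f$-level lies below the atomic chemical potential $E_2-E_1$.

Together, the two processes give

$$-PTH_0^{-1}(1-P)TP=K_2+\sum_{j=1}^{M-1}J_jQ_j,\qquad J_j=J_FY_j-J_AX_j .\tag{5}$$

Here $K_2$ is a finite-range operator on the charges. For $O=X,Y$ we have set

$$O_j=\sum_xO(x)\,1(\mathcal N_{<x}=j-1),$$

$$X(x)=\nu_x\nu_{x+1},\qquad Y(x)=-\tfrac12\nu_{x+1}(a^\dagger_{x+2}a_x+{\rm h.c.}).$$

Thus $X_j$ tests whether particles $j$ and $j+1$ are adjacent, and $Y_j$ moves such a pair. Both have norm at most 1 and nonnegative matrix elements.

**Fermi sea averages.** Put $\rho=2-n$ and $\theta=\pi\rho$. By Wick's theorem, the averages per particle of $X(x)$ and $Y(x)$ in the infinite Fermi sea are

$$\bar X=\frac{\theta^2-\sin^2\theta}{\pi\theta},\qquad \bar Y=\frac{\sin^2\theta-\theta\sin\theta\cos\theta}{\pi\theta}.$$

Let $\bar X_j,\bar Y_j$ be the averages of $X_j,Y_j$ in the half-line Fermi sea, where $\langle a^\dagger_xa_y\rangle=\frac2\pi\int_0^\theta\sin kx\,\sin ky\,dk$. Define

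$$\Lambda(n)=\frac{\sin^2\theta-\theta\sin\theta\cos\theta}{\theta^2-\sin^2\theta},\qquad \Lambda_e(n)=\inf_{j\ge1}\frac{\bar Y_j}{\bar X_j}.\tag{6}$$

Finally, put $\lambda=J_A/J_F$ if $J_F>0$, and $\lambda=\infty$ otherwise.

## III. Results

### A. The Phase Diagram

**Theorem.** *Fix $U,V,\varepsilon_f$ and $n\in(1,2)$. There are positive constants $t_0,B_0,\delta,N_0,C$ such that the following statements hold whenever $t<t_0$, $N\ge N_0$ and $|N_{el}/N-n|<\delta$.*

*(a) Every ground state has total spin $S\le M/2$.*

*(b) If $\lambda<\Lambda(n)$, every ground state of $H-BS^z$ with $0<B\le B_0$ satisfies*

$$M/2-Ct^2/B\le\langle S^z\rangle\le M/2 .$$

*(c) If $\lambda>\Lambda(n)$ and $\zeta>0$ is given, the constants can be chosen so that every ground state of $H-BS^z$ with $|B|\le t^2/C$ has $|\langle S^z\rangle|\le\zeta N$. In particular, $S\le\zeta N$ at $B=0$.*

*(d) One has $0<\Lambda_e(n)\le\Lambda(n)$. If $\lambda<\Lambda_e(n)$, every ground state has $S=M/2$. If $\lambda>\Lambda_e(n)$, every ground state has $S<M/2$.*

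In case (b), the spontaneous magnetization is therefore

$$\lim_{B\downarrow0}\lim_{N\to\infty}\langle S^z\rangle/N=(2-n)/2$$

at fixed $t>0$, with no correction in $t$.

The function $\Lambda$ increases strictly from 0 at $n=1$ to 1 at $n=2$. To see this, put $D=\theta^2-\sin^2\theta$, so that $1+\Lambda=\theta D'/2D$. The ratio $\theta D'''/D''=2\theta\cot\theta$ decreases on $(0,\pi)$. Two applications of the monotone form of l'Hôpital's rule show that $\theta D'/D$ decreases too.

Hence, for $J_F>J_A$, there is a unique critical filling, determined by

$$\Lambda(n_c)=J_A/J_F .\tag{7}$$

For $J_F\le J_A$, case (c) holds at every filling.

The proof has two ingredients. We first remove the excited site states without error. We then determine the charge correlations at one specified spin.

### B. Removal of the Excited Site States

An operator is called *invariant* if it commutes with $N_{el}$ and the total spin. The letter $I$ denotes an interval of sites.

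**Lemma 1.** *For suitable constants as in the Theorem, there is an invariant unitary $\mathcal U$ with two properties. All ground states of $H-BS^z$ with $|B|\le B_0$ lie in the range of $\mathcal UP$. Moreover,*

$$H_{\rm eff}:=P\,\mathcal U^\dagger H\,\mathcal UP=tz^2K+t^2\Big(K_2+\sum_jJ_jQ_j\Big)+t^3\sum_IZ_I ,\tag{8}$$

*where $Z_I$ is Hermitian, invariant and supported on $I$, and $\sup_x\sum_{I\ni x}e^{\sqrt{|I|}/2}\|Z_I\|\le C$.*

The proof combines local Schrieffer–Wolff rotations [10,11] with spectral filters and an iteration of the kind used in stability theory [12].

*Proof.* **Norms.** For an operator attached to a site $x$, put

$$\|A\|_{x,w}=\inf\sum_{I\ni x}w(|I|)\|A_I\|,$$

where the infimum runs over decompositions $A=\sum_{I\ni x}A_I$. For an extensive sum $\Phi=\sum\Phi_I$, put $\|\Phi\|_w=\inf\sup_x\sum_{I\ni x}w(|I|)\|\Phi_I\|$. We use the weights $w(r)=e^r$ and $w_\kappa(r)=e^{\kappa\sqrt r}$ with $\kappa\le1$. Averaging over the symmetry group shows that invariant operators have invariant decompositions of the same size.

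The first norm is submultiplicative. If $\kappa$ is lowered by $\delta'$, summing over $x$ or commuting with an even $\Phi$ costs a factor at most $C\delta'^{-2}$. For even Hermitian $\Phi$ we also have

$$\|e^{is\Phi}Ae^{-is\Phi}\|_{x,w}\le e^{4|s|\|\Phi\|_w}\|A\|_{x,w},\tag{9}$$

and on-site terms need not be counted in $\|\Phi\|_w$. Indeed, compare the evolution of $A_I$ with its evolution under the terms contained in $I$. Duhamel's formula involves only terms that cross one of the two ends of $I$. The inequality $w(|I\cup I'|)\le w(|I|)w(|I'|)$ and Gronwall's lemma then give (9).

**Step 1: a first rotation.** For a bond $b=\{x,x+1\}$, let

$$\Sigma_b=(h_x+h_{x+1})^{-1}(1-P_b)T_bP_b-{\rm h.c.},$$

and put $\mathcal U_0=\exp(-t\sum_b\Sigma_b)$. Taylor's formula and (9) give

$$H':=\mathcal U_0^\dagger H\,\mathcal U_0=H_0+t\sum_bD_b+t^2Z' .$$

Here $D_b=P_bT_bP_b+(1-P_b)T_b(1-P_b)$. The operator $Z'$ is bounded for the weight $e^r$, and $PZ'P$ equals (5) up to $O(t)$ in that norm.

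**Step 2: local operators that annihilate the ground states.** Let $e(m)$ be the ground energy of $H-BS^z$ with $m$ electrons. For $m/N$ near $n$,

$$e(m\pm1)\le e(m)+C(t+|B|).\tag{10}$$

To prove the upper sign, consider the operators $A$ that map an eigenstate of $h_x$ with at most one electron to a lowest state with one more electron. They do not raise $h_x$. In a ground state, $\sum\langle A^\dagger A\rangle\ge(2N-m)/2$, while $\sum\langle A^\dagger[H-BS^z,A]\rangle\le C(t+|B|)N$. The variational principle gives (10). For the lower sign, use the sites with at least two electrons, of which there are at least $(m-N)/3$.

Choose $f$ with $|f(s)|\le Ce^{-c|s|^{2/3}}$ such that $\int f(s)e^{i\omega s}ds$ equals 1 on $[-\|h_x\|,-\Delta]$ and vanishes for $\omega\ge-\Delta/2$. A Gevrey cutoff function provides such an $f$. Let $L=|p\rangle\langle e|$, where $p$ is one of the three kernel states of $h_x$ and $e$ is an excited eigenstate. Put

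$$\hat L=\int f(s)\,e^{isH'}Le^{-isH'}ds .$$

This operator lowers $H'$ by at least $\Delta/2$. It changes $N_{el}$ by at most 3 and $S^z$ by at most $3/2$. By (10), it annihilates $\mathcal U_0^\dagger\psi$ for every ground state $\psi$, provided $t_0$ and $B_0$ are small. Call the span of these vectors $\mathcal K$.

Expanding twice with Duhamel's formula gives $\hat L=L+tL_1+O(t^2)$. The term $L_1$ is supported on $I=[x-1,x+1]$. It satisfies $L_1P_I=0$, because $H_0$ and $D_b$ preserve the range of $P_I$.

The remainder is $O(t^2)$ for the weight $w_1$. To check this, note that (9) bounds an evolved operator by $Ce^{|s|}$ for the weight $e^r$. Collect its terms with $|I|\le2|s|+4$ into a single term, whose operator norm is bounded. The $w_1$ norm is then at most $Ce^{C\sqrt{|s|}}$, which is integrable against $(1+s^2)|f(s)|$.

The invariant operator $\frac13\sum_{p,e}L^\dagger\hat L$ therefore annihilates $\mathcal K$. It has the form $q_x+tc_x+O(t^2)$ with $c_xP_I=0$.

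We now use a substitution rule. If $c_IP_I=0$, then

$$c_I=\sum_{y\in I}c_IG_Iq_y,\qquad G_I=\Big(\sum_{y\in I}q_y\Big)^{-1}(1-P_I).$$

Suppose that operators $r_y=q_y+O(\eta)$ annihilate $\mathcal K$. Subtracting $\sum_yc_IG_Ir_y$ then replaces $c_I$ by a term of size $O(\eta|I|\|c_I\|)$, without changing the action on $\mathcal K$.

Apply this rule to $tc_x$, and multiply on the left by $q_x$. We obtain invariant operators

$$r_x=q_x+b_x,\qquad b_x=q_xb_x,\qquad r_x\mathcal K=0,\qquad\|b_x\|_{x,w_\kappa}\le\eta,\tag{11}$$

with $\eta=O(t^2)$ and $\kappa=0.9$.

**Step 3: squaring the error.** Assume (11). The Hermitian operator

$$F=\sum_xr_x^\dagger r_x=\sum_xq_x+\Psi,\qquad \Psi=O(\eta),$$

annihilates $\mathcal K$. Hence so does

$$\tilde r_x=\frac1{2\pi}\int_0^{2\pi}e^{isF}r_xe^{-isF}ds .$$

Let $\alpha_s$ be the $2\pi$-periodic evolution generated by $\sum q_x$. Duhamel's formula gives $\tilde r_x=q_x+i[\Phi,q_x]+\bar b_x+O(\eta^2)$, where

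$$\Phi=\frac1{2\pi}\int_0^{2\pi}(2\pi-s)\,\alpha_s(\Psi)\,ds,\qquad\bar b_x=\frac1{2\pi}\int_0^{2\pi}\alpha_s(b_x)\,ds .$$

Thus $e^{-i\Phi}\tilde r_xe^{i\Phi}=q_x+\bar b_x+O(\eta^2)$ annihilates $e^{-i\Phi}\mathcal K$.

Each local term of $\bar b_x$ commutes with $\sum q_y$. Therefore $\bar b_{x,I}P_I=P_Ib_{x,I}P_I=0$. We remove $\bar b_x$ by the substitution rule, using the operators $e^{-i\Phi}r_ye^{i\Phi}$, and multiply on the left by $q_x$. This restores (11) for the subspace $e^{-i\Phi}\mathcal K$.

The step involves a fixed number of sums, products, commutators and evolutions over bounded times. So there is an absolute constant $p$ with the following property. If $\kappa$ is lowered by $\delta'$ and $C\delta'^{-p}\eta\le1$, the new error is at most $C\delta'^{-p}\eta^2$.

**Step 4: iteration.** Use $\delta'_m=2^{-m}/10$ at step $m=1,2,\dots$. For small $t$, the errors $\eta_m$ tend to zero superexponentially, and the generators satisfy $\sum_m\|\Phi_m\|_{w_{0.8}}=O(t^2)$.

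The product $\mathcal U_1=e^{i\Phi_1}e^{i\Phi_2}\cdots$ therefore converges, and $q_x\mathcal U_1^\dagger\mathcal K=0$ for every $x$. Put $\mathcal U=\mathcal U_0\mathcal U_1$.

By (9), conjugation with $\mathcal U_1$ changes a local term by a relative amount $O(t^2)$. Since $h_x=q_xh_xq_x$ and $q_xP=0$, we have $P\mathcal U_1^\dagger h_x\mathcal U_1P=O(t^4)$. Equation (8) follows. ∎

By the variational principle, $\mathcal U$ identifies the ground states of $H_{\rm eff}-BS^z$ with those of $H-BS^z$.

Next we separate the spins. Let $Z_I^c$ be the charge operator obtained by restricting $Z_I$ to fully polarized states. By invariance, $Z_I-Z_I^c$ vanishes on all states whose spins in $I$ are symmetric.

On $m$ spins, $\sum Q_j$ has gap $1-\cos(\pi/m)\ge2/m^2$ above the symmetric subspace [13]. Hence

$$\pm(Z_I-Z_I^c)\le|I|^2\|Z_I\|\sum_j1(x_j,x_{j+1}\in I)\,Q_j .$$

Summing over $I$ gives

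$$\pm\Big(H_{\rm eff}-H_c-t^2\sum_jJ_jQ_j\Big)\le Ct^3\sum_jQ_j,\qquad H_c=tz^2K+t^2W .\tag{12}$$

Here $W=\sum W_I$ acts on the charges only. Its terms conserve particle number and satisfy $\sup_x\sum_{I\ni x}\|W_I\|\le C$. The error in (12) vanishes on the fully polarized states.

### C. Charge Correlations at a Given Spin

Fix $\gamma\in\mathbb R$. For $\mathcal S\subset\{1,\dots,M-1\}$, consider the charge Hamiltonian

$$H_{\mathcal S}=H_c+2t^2\sum_{j\in\mathcal S}(J_j-\gamma).\tag{13}$$

**Lemma 2.** *Let $t\to0$, $N\to\infty$ and $M/N\to\rho\in(0,1)$, with no relation between $t$ and $N$. Let $(\mathcal S,\psi)$ minimize $\langle\psi,H_{\mathcal S}\psi\rangle$ over sets $\mathcal S$ and unit $M$-particle vectors $\psi$. For $O=X,Y$:*

*(i) if $j\to\infty$ and $M-j\to\infty$, then $\langle O_j\rangle_\psi\to\bar O$;*

*(ii) if $j$ is fixed, then $\langle O_j\rangle_\psi$ and $\langle O_{M-j}\rangle_\psi$ tend to $\bar O_j$.*

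An average over $j$ would not suffice, since a single antiferromagnetic bond lowers the total spin.

*Proof.* Divide $H_{\mathcal S}$ by $tz^2$ and subtract $\mu M$, where $\mu=-2\cos\theta$. Call the minimum $\mathcal E_M$, and put $G=H_{\mathcal S}-\mathcal E_M\ge0$.

The leading part of $H_{\mathcal S}$ is now the quadratic operator $K_\mu$, with one-particle energy $\xi=-2\cos k-\mu$. It satisfies $[K_\mu,a^\dagger(g)]=a^\dagger(\xi g)$. All other terms carry a factor $t$. We pass to subsequences when needed.

**Step 1: adding or removing a particle.** Let $\varphi$ be supported on configurations with $|\mathcal N_{\le y}-\ell|\le R$. Let $g$ be a unit vector supported within distance $R'$ of $y$. Let $b$ be $a(g)$ or $a^\dagger(g)$, and let $M'=M\mp1$ be the particle number of $b\varphi$.

Form $\mathcal S'$ from $\mathcal S$ by keeping the labels below $\ell$ and shifting those above $\ell$ by $M'-M$. Discard any label that falls out of range. Then

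$$\|(H_{\mathcal S'}b-bH_{\mathcal S}-[K_\mu,b])\varphi\|\le C_{R,R'}\,t\,\|\varphi\| .$$

Indeed, only terms of $W$ meeting the window $[y-R',y+R']$ fail to commute with $b$. A three-site term of $\sum J_k$ to the left of the window keeps its label under $b$. One to the right has its label shifted by $M'-M$. By the support condition on $\varphi$, these labels match $\mathcal S'$ with $O(R+1)$ exceptions.

Since $H_{\mathcal S'}\ge\mathcal E_{M'}$, we obtain

$$(\mathcal E_{M'}-\mathcal E_M)\|b\varphi\|^2\le{\rm Re}\langle b\varphi,[K_\mu,b]\varphi\rangle+|\langle b^\dagger b\varphi,G\varphi\rangle|+o(1)\|\varphi\|^2.\tag{14}$$

Put $e=\langle\varphi,G\varphi\rangle$ and $e'=\langle b^\dagger b\varphi,Gb^\dagger b\varphi\rangle$. The middle term on the right of (14) is at most $\sqrt{ee'}$. The operator $b^\dagger b$ is a projector, and $\|[G,b^\dagger b]\|\le2\|\xi g\|+o(1)$. Commuting it through $G$ gives

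$$e'\le\sqrt{ee'}+(2\|\xi g\|+o(1))\|\varphi\|^2,$$

and hence $e'\le e+(4\|\xi g\|+o(1))\|\varphi\|^2$.

Choose a real function $\chi$ on $\mathbb Z$, supported in $[-R,R]$, with $\sum\chi(i)^2=1$ and $\sum(\chi(i+1)-\chi(i))^2\le CR^{-2}$. We use one of two families:

$$\varphi_\ell=\chi(\mathcal N_{\le y}-\ell)\psi\quad(y\text{ fixed}),\qquad\qquad\varphi_y=\chi(x_j-y)\psi\quad(\ell=j).$$

In the second family, $g$ is translated along with $y$.

In both cases the sum of the energies $e$ is at most $CR^{-2}+Ct$. This follows from $G\psi=0$, because only terms that change the argument of $\chi$ contribute. The hopping gives $CR^{-2}$. In the second family, $W$ gives at most $Ct\sum_I\|W_I\|\,{\rm Prob}(x_j\in I)\le Ct$, and among the $J_k$ only $J_{j-1}$ and $J_j$ contribute. In the first family, only terms crossing the bond $(y,y+1)$ contribute.

By the Cauchy–Schwarz inequality, the last two terms of (14), summed over either family, are at most $\epsilon_R(g)+o(1)$, where

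$$\epsilon_R(g)=CR^{-1}(R^{-2}+\|\xi g\|)^{1/2}.\tag{15}$$

**Step 2: the chemical potential.** We show that $\mathcal E_{M\pm1}-\mathcal E_M\to0$.

Since $\|H_{\mathcal S}-K_\mu\|\le CtN$, the translation average of $\psi$ has, in the limit, the density and kinetic energy of the Fermi sea. Its momentum distribution lies between 0 and 1, so it must be $1(|k|<\theta)$.

Take a finitely supported wave packet $g$ just above the Fermi level, with $\|\xi g\|<\eta$. Some translate of it satisfies $\|a^\dagger(g)\psi\|^2\ge1/2$. Choose $y$ just left of its support, so that $\mathcal N_{\le y}$ commutes with $a^\dagger(g)$. Summing (14) over $\varphi_\ell$ gives

$$\limsup(\mathcal E_{M+1}-\mathcal E_M)\le2\eta+2\epsilon_R(g).$$

Let $R\to\infty$ and then $\eta\to0$. A packet just below the Fermi level similarly gives $\limsup(\mathcal E_{M-1}-\mathcal E_M)\le0$. Applying these two bounds also with $M\pm1$ in place of $M$ proves the claim.

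**Step 3: the local state.** Assume (i). Then $x_j$ is far from both ends. Let $\tau_y$ denote translation by $y$, and define a state on the infinite chain by

$$\omega_R(A)=\lim\sum_y\langle\varphi_y,\tau_y(A)\varphi_y\rangle .$$

Equations (14) and (15), with Step 2, give

$${\rm Re}\,\omega_R\big(a^\dagger(g)a(\xi g)\big)\le\epsilon_R(g),\qquad-{\rm Re}\,\omega_R\big(a(g)a^\dagger(\xi g)\big)\le\epsilon_R(g).\tag{16}$$

The right side does not depend on $R'$. By continuity, (16) holds for all unit vectors $g\in\ell^2(\mathbb Z)$.

Suppose $g$ has spectral support in $\xi\in[\eta,\eta']$, with $\eta>0$, and put $g_s=e^{-s\xi}g$. Then

$$\omega_R(a^\dagger(g)a(g))=2\int_0^\infty{\rm Re}\,\omega_R\big(a^\dagger(g_s)a(\xi g_s)\big)ds\le\frac{C(R^{-2}+\eta')^{1/2}}{R\,\eta}\|g\|^2.\tag{17}$$

The same bound holds for holes with $-\xi\in[\eta,\eta']$. This has two consequences as $R\to\infty$.

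First, the one-particle density matrix of $\omega_R$ converges to the Fermi projector, uniformly under translations. A state whose one-particle density matrix is a projector is the corresponding Fermi sea $\omega_F$. Thus, for every local $A$,

$$\sup_x|\omega_R(\tau_xA)-\omega_F(A)|\to0 .\tag{18}$$

Second, the bound (17) is still $O(R^{-1/2})$ when $\eta$ and $\eta'$ are of order $1/R$.

**Step 4: independence of the label.** We show that $\langle O_j-O_{j-1}\rangle_\psi\to0$. The idea is that long-wavelength modes randomize the number of particles to the left of $x_j$.

For $2\le\alpha<\beta$, define the unit vectors

$$w_\pm(s)=\frac{(s\pm i0)^{-1/2}\,1(\alpha<|s|<\beta)}{\sqrt{2\ln(\beta/\alpha)}}\in L^2(\mathbb R).$$

They agree for $s>0$ and are opposite for $s<0$. By scaling, the $L^2$ distance between $(s\pm i\alpha)^{-1/2}$ and $(s\pm i0)^{-1/2}1(|s|>\alpha)$ is a finite constant independent of $\alpha$. So $w_\pm$ lies within $C/\sqrt{\ln(\beta/\alpha)}$ of a multiple of

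$$(s\pm i\alpha)^{-1/2}-(s\pm i\beta)^{-1/2}.$$

This function is in the Hardy space of the upper or lower half-plane. It therefore contains only momenta of sign $\pm$.

Let $g_\pm(x)$ be the normalized lattice functions proportional to $e^{i\theta x}w_\pm(x/R)$. Then $g_\pm=(g_r\pm g_l)/\sqrt2$, where $g_r$ and $g_l$ are unit vectors supported in $x>2R$ and $x<-2R$.

Approximate the Hardy functions by Schwartz functions whose momenta lie in a compact subset of $\pm(0,\infty)$. Their lattice versions have $\pm\xi$ between two positive multiples of $1/R$. By (17), the probability in $\omega_R$ that $g_+$ is occupied or $g_-$ is empty has upper limit at most $C/\ln(\beta/\alpha)$ as $R\to\infty$.

Take $L$ disjoint intervals $(\alpha,\beta)$. Let $\Pi$ project on the states in which all $L$ modes $g_-$ are occupied and all $L$ modes $g_+$ are empty. For fixed $L$, we make $\omega_R(1-\Pi)$ arbitrarily small by taking the ratios $\beta/\alpha$ large and then $R$ large.

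On the range of $\Pi$, the $2L$ modes factor from all others. Each pair $(g_l,g_r)$ holds one particle, which is on the left with probability $1/2$. The number of these particles on the left has the binomial distribution $p_L(i)=2^{-L}\binom Li$.

Take the origin at $y$. On $\varphi_y$, both $O_j$ and $O_{j-1}$ act inside the window $[-R-2,R+2]$. For $k=j-1,j$ they have the form $\mathcal O(k-\mathcal N_{\rm left})$. Here $\mathcal N_{\rm left}$ counts the particles left of the window, and each $\mathcal O(i)$ is an operator in the window with norm at most 1.

Compression by $\Pi$ convolves $\mathcal O$ with $p_L$. The two compressed operators therefore differ in norm by at most

$$\sum_i|p_L(i)-p_L(i-1)|\le2/\sqrt L .$$

Also $\sum_y\langle\varphi_y,O_k\varphi_y\rangle=\langle O_k\rangle_\psi+O(R^{-2})$. Consequently,

$$\limsup|\langle O_j-O_{j-1}\rangle_\psi|\le2L^{-1/2}+C\,\omega_R(1-\Pi)^{1/2}+CR^{-2}.$$

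The right side can be made arbitrarily small.

**Step 5: the value.** Fix $L$ and put $m=\lfloor\rho L\rfloor$. By Step 4, $\langle O_j\rangle_\psi$ has the same limit points as $m^{-1}\sum_{k=j}^{j+m-1}\langle O_k\rangle_\psi$.

In the state $\varphi_y$, compare $\sum_kO_k$ with $\sum_{x=y+1}^{y+L}O(x)$. The operator $O(x)$ commutes with $\nu_{x+1}$ and vanishes when $\nu_{x+1}=0$. So the difference is bounded by the expected number of particles counted in only one of the sums. This number is at most $C(R+1)+|\mathcal N_{(y,y+L]}-m|$. Hence

$$\limsup|\langle O_j\rangle_\psi-\bar O|\le C\Big[\frac RL+\frac1{R^2}+\sup_x|\omega_R(O(x))-\rho\bar O|+\omega_R\big(|\mathcal N_{(0,L]}/L-\rho|\big)\Big].$$

Split $(0,L]$ into blocks of length $l$, and let $L\to\infty$, then $R\to\infty$, then $l\to\infty$. By (18), and since the block particle number has variance at most $l$ in $\omega_F$, the right side tends to zero. This proves (i).

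**Step 6: the ends.** Apply (14) with $\varphi=\psi$ and $y=\ell=0$. Now $e=0$, so (16) holds on the half-line with right side zero. The half-line operator $\xi$ has no zero eigenvalue. By the argument of (17), $\psi$ converges locally to the half-line Fermi sea.

Dropping the terms with $x>L$ from $O_j$ changes its expectation by at most ${\rm Prob}(\mathcal N_{\le L}<j)$. In that Fermi sea, this probability tends to zero as $L\to\infty$. This proves (ii) at the left end. The right end follows by reflection. ∎

Arguing by contradiction turns Lemma 2 into a uniform statement. For every $\eta>0$ there is a $j_0$ with the following property. For small $t$, large $N$ and $M/N$ near $\rho$, the value $\langle O_j\rangle_\psi$ is within $\eta$ of $\bar O$ for all $j_0\le j\le M-j_0$. For the other $j$, it is within $\eta$ of the corresponding half-line value. In particular, $\bar O_j\to\bar O$ as $j\to\infty$.

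The lemma also applies to the ground states of $H_c$ itself. If $\gamma<-|J_F|-J_A$, the minimizing set is empty.

### D. Proof of the Theorem

Part (a) follows from Lemma 1, because the range of $P$ contains only $M$ spins.

Put $\bar J=J_F\bar Y-J_A\bar X$, $\bar J_j=J_F\bar Y_j-J_A\bar X_j$ and $\mathcal Q=\sum Q_j$. Let $E_c$ be the ground energy of $H_c$, with eigenvector $\varphi_c$. By (12), $E_c$ is the lowest energy of $H_{\rm eff}$ among states with $S=M/2$.

For any $\gamma$, (12) gives

$$H_{\rm eff}-t^2(\gamma-Ct)\mathcal Q\ \ge\ \frac12\sum_{p=0,1}\Big[H_c+2t^2\!\!\sum_{j\equiv p\ ({\rm mod}\ 2)}\!\!(J_j-\gamma)Q_j\Big].$$

Within each bracket, the projectors $Q_j$ commute with one another and with all charge operators. Each bracket is thus a direct sum of Hamiltonians (13). It is bounded below by their minimal energy.

Let $(\mathcal S,\psi)$ be a minimizer. Every $j\in\mathcal S$ satisfies $\langle J_j\rangle_\psi\le\gamma$, since otherwise removing $j$ would lower the energy. By Lemma 2, $\mathcal S$ contains at most $2j_0$ labels if $\gamma<\bar J$. It is empty if $\gamma<\inf_j\bar J_j$. Therefore

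$$H_{\rm eff}\ge E_c+t^2(\gamma-Ct)\mathcal Q-C_\gamma t^2\qquad(\gamma<\bar J),\tag{19}$$

and we may take $C_\gamma=0$ when $\gamma<\inf_j\bar J_j$.

**Part (b).** Here $\bar J>0$. Choosing $0<\gamma<\bar J$ gives $H_{\rm eff}\ge E_c-C_\gamma t^2$. The fully polarized trial state gives

$$\langle H_{\rm eff}\rangle-B\langle S^z\rangle\le E_c-BM/2 .$$

Together these give the lower bound. The upper bound follows from Lemma 1.

**Part (c).** Here $\bar J<0$. Let $q\le M$ be the largest eigenvalue of $\mathcal Q$, and fix $\eta>0$. Take $\varphi_c$ times a corresponding spin eigenvector as a trial state. By (12) and Lemma 2, the zero-field ground energy is at most

$$E_c+t^2(\bar J+2\eta)q+C_\eta t^2 .$$

Compare this with (19) for $\gamma=\bar J-\eta$. Every ground state in the field satisfies

$$|\bar J|\,(q-\langle\mathcal Q\rangle)\le4\eta M+C_\eta+|B|M/t^2 .\tag{20}$$

We use one published estimate. For the antiferromagnet $\sum\mathbf S_j\cdot\mathbf S_{j+1}$ on an even ring of $M$ spins, a uniform field $B'$ lowers the ground energy by at most $MB'^2/8$. This is the ground-state Gaussian domination bound of [14].

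Optimize over $B'$. Opening the ring, or removing one spin, changes the resulting bound by $O(1)$. Thus

$$q-\langle\mathcal Q\rangle\ge2\langle S^z\rangle^2/M-C .$$

Now (20) proves (c), on choosing $\eta$ small, $N$ large and $|B|/t^2$ small.

**Part (d).** We first show that $\bar X_j$ and $\bar Y_j$ are positive. The half-line correlation matrix on $I=[1,j+2]$ lies strictly between 0 and 1. So every configuration on $I$ has positive probability, and $\bar X_j>0$.

Let $\varphi_0$ be the positive ground state of $K$ on a long chain, with energy $E$. Let $\pi_I$ project on the states with $j+1$ particles in $I$. Then $p=\|\pi_I\varphi_0\|^2$ stays bounded below as $N\to\infty$.

Let $K_I$ and $K_{\rm out}$ be the hopping inside and outside $I$. The inequalities

$$e^{-K}\ge e^{-K_I}e^{-K_{\rm out}},\qquad e^{-K_I}Y_je^{-K_I}\ge c_j\pi_I$$

hold entry by entry, with $c_j>0$ independent of $N$. The second holds because $e^{-K_I}$ has strictly positive entries at fixed particle number. Jensen's inequality and $\|K-K_{\rm out}\|\le j+2$ then give

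$$\langle Y_j\rangle_{\varphi_0}\ge c_j\langle\pi_I\varphi_0,e^{-2(K_{\rm out}-E)}\pi_I\varphi_0\rangle\ge c_j\,p\,e^{-2(j+2)/\sqrt p}.$$

So $\bar Y_j>0$. Since $\bar Y_j/\bar X_j\to\Lambda>0$, we have $0<\Lambda_e\le\Lambda$.

If $\lambda<\Lambda_e$, then $\inf_j\bar J_j>0$. Equation (19) gives $H_{\rm eff}\ge E_c+ct^2\mathcal Q$ with $c>0$. Every ground state is then annihilated by all $Q_j$, so $S=M/2$.

If $\lambda>\Lambda_e$, then $\bar J_j<0$ for some fixed $j$. Consider the trial state

$$\varphi_c\otimes\sum_{i\le j}S_i^-|\uparrow\cdots\uparrow\rangle .$$

It is annihilated by every $Q_k$ with $k\ne j$, but not by $Q_j$. By (12) and Lemma 2, its energy is below $E_c$. Hence no ground state has $S=M/2$. ∎

The two thresholds really differ. Put $d=n-1$. The half-line hole density at site $x$ is at most $2\pi^2x^2d^3/3$. If sites 1, 2 and 3 are all occupied, then $Y_1$ gives zero and $X_1=1$. Thus

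$$\Lambda_e=O(d^3),\qquad\text{whereas}\qquad\Lambda=d+O(d^2).$$

For small $\lambda$ there is therefore a window $\lambda\lesssim n-1\lesssim\lambda^{1/3}$ with the following behavior. The bulk is completely ferromagnetic, but no long open chain has $S=M/2$. This end effect is distinct from the phase separation studied in [4].

### E. The Symmetric Case

For $\varepsilon_f=-U/2$,

$$E_1=-\tfrac14\big(U+\sqrt{U^2+16V^2}\big),\qquad E_2=-\tfrac14\big(U+\sqrt{U^2+64V^2}\big).$$

By (4), $J_F>0$ exactly when $U>6V/\sqrt{10}$. For smaller $U$, case (c) holds at every filling.

For $U\gg V$ we have $J_A\simeq320V^4/U^5$ and $J_F\simeq U/4V^2$. Equation (7) gives

$$n_c-1\simeq1280\,(V/U)^6 .$$

So a narrow region with antiferromagnetic exchange lies next to quarter-filling, and complete ferromagnetism follows it. This is the order of phases seen in [2,3].

### F. The Asymmetric $U=\infty$ Case

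Now $E_2=\frac12\big(\varepsilon_f-\sqrt{\varepsilon_f^2+8V^2}\big)$, and $J_F>0$ exactly when $\varepsilon_f<-V/\sqrt6$. For higher $f$-levels, case (c) holds at every filling. This agrees with the absence of ferromagnetism in the mixed-valence regime reported in [3].

For $-\varepsilon_f\gg V$,

$$n_c-1\simeq8\,(V/\varepsilon_f)^6 .$$

The critical doping is positive even at $U=\infty$, because superexchange can pass through doubly occupied conduction orbitals.

## IV. Conclusions

For a narrow conduction band, the ferromagnetic phase of the Anderson chain is bounded by the curve $\Lambda(n)=J_A/J_F$, with all quantities given by (3), (4) and (6). Inside this phase the spontaneous magnetization is exactly the complete value $(2-n)/2$. Under the stronger condition $\lambda<\Lambda_e(n)$, all sufficiently long open chains have total spin exactly $(2N-N_{el})/2$, and this condition is sharp.

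The theorem has definite limits. The constant $t_0$ is not computed, and it depends on the filling and the site parameters. We do not claim to reach the values $t=0.5$, $V=0.375$ of [3], or the RKKY phase found there at larger fillings. Below $n_c$ we prove that the magnetization vanishes as $t\to0$, uniformly in $N$, but not that the ground state is a singlet. For $\Lambda_e<\lambda<\Lambda$ we determine the spontaneous magnetization, but not the exact zero-field spin of a finite chain. The fillings $n=1,2$ and the threshold values of $\lambda$ are not treated.

## References

1. T. M. Rice and K. Ueda, Phys. Rev. Lett. **55**, 995 (1985).
2. B. Möller and P. Wölfle, Phys. Rev. B **48**, 10320 (1993).
3. M. Guerrero and R. M. Noack, *Phase Diagram of the 1D Anderson Lattice*, arXiv:cond-mat/9510112.
4. M. Guerrero and R. M. Noack, *Ferromagnetism and phase separation in one-dimensional d-p and periodic Anderson models*, arXiv:cond-mat/0004265.
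5. K. Ueda, H. Tsunetsugu and M. Sigrist, Phys. Rev. Lett. **68**, 1030 (1992).
6. T. Yanagisawa and Y. Shimoi, Int. J. Mod. Phys. B **10**, 3383 (1996).
7. M. Sigrist, H. Tsunetsugu, K. Ueda and T. M. Rice, Phys. Rev. B **46**, 13838 (1992).
8. C. D. Batista, J. Bonča and J. E. Gubernatis, *Ferromagnetism in the Strong Hybridization Regime of the Periodic Anderson Model*, arXiv:cond-mat/0308002.
9. M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990).
10. N. Datta, R. Fernández, J. Fröhlich and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996).
11. S. Bravyi, D. DiVincenzo and D. Loss, *Schrieffer-Wolff transformation for quantum many-body systems*, arXiv:1105.0675.
12. M. B. Hastings, Phys. Rev. B **69**, 104431 (2004); S. Bravyi, M. B. Hastings and S. Michalakis, J. Math. Phys. **51**, 093512 (2010).
13. T. Koma and B. Nachtergaele, Lett. Math. Phys. **40**, 1 (1997).
14. T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).
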